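\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\veps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\La}{\Lambda}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Anderson localization for random Schr\"odinger operators associated with Gibbs point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schr\"odinger operators on $\R^d$, $d\geq2$, generated by identical atoms at the points of a Gibbs point process are considered. Exponential and strong dynamical localization at the bottom of the spectrum are proved for every Gibbs point process with a locally stable interaction of finite range. No assumption is made on the activity, on uniqueness or on mixing, and hard cores are allowed. The single site potential is bounded with compact support and may be repulsive or attractive. A class of radial potentials that change sign is also covered. For hard spheres with attractive atoms, where the bottom of the spectrum is determined by an unknown optimal packing, the integrated density of states is shown to vanish there faster than any power.

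\medskip\noindent{\bf MSC2020 subject classifications:} Primary 82B44, Secondary 47B80; 60G55; 35J10.
\end{abstract}

\section{Introduction}

Let $d\geq2$. This paper concerns the operator
\begin{equation}\label{H}
H_\eta=-\Delta+V_\eta,\qquad V_\eta(x)=\sum_{y\in\eta}u(x-y),
\end{equation}
on $L^2(\R^d)$, where $\eta$ is a point process. The \emph{single site potential} $u$ is always real, bounded, measurable and compactly supported, and $|u|$ is bounded away from zero on some ball. We write $H_{\eta,\La}$ for the Dirichlet restriction to a cube $\La$. For stationary $\eta$, the \emph{integrated density of states (IDS)} is
\[
N(E)=\lim_{|\La|\to\infty}|\La|^{-1}\,\E\,\mathrm{Tr}\,1_{(-\infty,E]}(H_{\eta,\La}),
\]
where the limit exists by superadditivity (see \cite{PF}).

For a Poisson point process, the tail of $N$ at the bottom of the spectrum is classical \cite{DV,Pastur}. Localization there was proved much later by Germinet, Hislop and Klein, for $u\geq0$ in \cite{GHK1} and for $u\leq0$ in \cite{GHK2}, using the method of Bourgain and Kenig \cite{BK} (see also \cite{GK}, and \cite{LLZ} for the lattice).

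The atoms of a liquid or a glass interact, and their positions are described by a Gibbs point process. The tail of $N$ was then obtained by Sznitman \cite{Sz} for $u\geq0$ and by Nakagawa \cite{N1,N2} for $u\leq0$. For example, $\log N(E)\sim-cE^2$ as $E\to-\infty$ for a Strauss process and a continuous $u\leq0$, with an explicit $c$. Such tails suggest that the low-lying states are localized. To our knowledge, this has not been proved for interacting Gibbs point processes in dimension $d\geq2$. The results for dependent potentials in \cite{DK2,Kr} concern lattice models with regular distributions. Those for Delone operators \cite{MR} and for the random displacement model \cite{KLNS} use independent variables, together with a fixed sign or a reflection symmetry of $u$.

Our aim is to prove localization for the whole class of interactions considered in \cite{N1}. Let $E_0\in[-\infty,0]$ be the bottom of the spectrum. Theorem \ref{main} gives $E_1>E_0$ such that, almost surely, the spectrum below $E_1$ is pure point with exponentially decaying eigenfunctions, and
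\[
\E\sup_{t\in\R}\big\|\chi_xe^{-itH_\eta}1_{(-\infty,E_1)}(H_\eta)\chi_y\big\|\leq Ce^{-|x-y|^\zeta}.
\]
Here $\zeta>0$, and $\chi_x$ is the indicator of the unit cube centered at $x$. The result holds for every Gibbs point process of the interaction, also at a phase transition. It applies if $u$ has a fixed sign. It also applies if $u$ is radial with a fixed sign near the edge of its support and $E_0<0$. For hard spheres and $u\leq0$, the number $E_0$ is finite and is an infimum over all packings. Theorem \ref{tail} shows, without identifying the optimal packings, that
\[
N(E_0+\veps)\leq\exp(-c|\log\veps|^d).
\]

The proof is a multiscale analysis in the tradition of \cite{FS,DK1}. All estimates are conditional on the configuration outside a box and uniform in it, which is why mixing is not needed. The main tool is Proposition \ref{res}, which replaces the Wegner estimate. We count the approximate solutions that decay away from a resonant region, and we reveal the surrounding configuration layer by layer. A change in one cell of fixed size lowers this count with probability bounded below. The idea of removing resonances one at a time is due to Imbrie \cite{Im}, for lattice potentials taking many values, and the use of quantitative unique continuation is due to \cite{BK}. Our argument requires no monotonicity. It only requires that every solution is affected by some local change of the configuration (Proposition \ref{detect}).

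The plan is as follows. Section \ref{sec:gibbs} collects what we need about Gibbs point processes. Section \ref{sec:bottom} proves the bound on the IDS, and Section \ref{sec:loc} proves localization. Both rest on two deterministic propositions, whose proofs for potentials that change sign are completed in Section \ref{sec:sign}.

\section{Gibbs point processes}\label{sec:gibbs}

A \emph{configuration} is a locally finite subset of $\R^d$. Let $\pi$ be the measure on finite configurations that gives mass one to $\emptyset$ and equals $dx_1\cdots dx_n/n!$ on those with $n$ points. It factorizes over disjoint regions.

\begin{definition}
An \emph{energy function} is a measurable, translation invariant function $U$ on finite configurations, with values in $\R\cup\{+\infty\}$, such that for some $z,R>0$:
\begin{itemize}
\item $U(\emptyset)=0$, $U(\{0\})<\infty$, and subsets of a configuration of finite energy have finite energy;
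\item if $U(\xi)<\infty$, then $U(\xi\cup\{x\})-U(\xi)$ is at least $-\log z$ and depends on $\xi$ only through $\xi\cap B(x,R)$.
\end{itemize}
\end{definition}

We write $P_\La$ for the conditional probability given $\eta\setminus\La$.

\begin{definition}
A point process $\eta$ is a \emph{Gibbs point process} for $U$ if its finite subsets almost surely have finite energy and, for each bounded Borel set $\La$, the law of $\eta\cap\La$ under $P_\La$ is
\[
Z^{-1}e^{-U(\xi\cup\eta')+U(\eta')}\,\pi(d\xi)\qquad(\xi\subset\La).
\]
Here $\eta'$ consists of the points of $\eta\setminus\La$ within distance $R$ of $\La$, and $Z$ normalizes.
\end{definition}

\begin{example}
Poisson, Strauss, area interaction and hard sphere processes are included, at every activity. So is any finite range pair interaction which is nonnegative, or which has a hard core and is bounded below. See \cite{De} for existence and for examples of non-uniqueness.
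\end{example}

After a dilation we assume $R\leq1$ and $\mathrm{supp}\,u\subset B(0,1)$. Constants $C,c>0$ depend only on $d,U,u$. Points of $\Z^d$ are called \emph{sites}. Let $\La_L(x)$ be the cube of side $2L+1$ centered at the site $x$, and $\La_L=\La_L(0)$. We identify a set of sites with the union of the unit cubes centered at them. We write $\|f\|_A$ for the norm in $L^2(A)$, and $\|f\|_x=\|\chi_xf\|$.

Since $1\leq Z\leq e^{z|\La|}$, we have $P_\La(\#(\eta\cap\La)=n)\leq(z|\La|)^n/n!$. Hence $H_\eta$ is almost surely essentially self-adjoint on $C_c^\infty$, and
\begin{equation}\label{Vbound}
P_{\La_{L+1}(x)}\Big(\sup_{\La_L(x)}|V_\eta|>t\Big)\leq CL^de^{-2t}.
\end{equation}
Also $\sup_x\E e^{2|V_\eta(x)|}<\infty$, so the Feynman--Kac formula and Jensen's inequality give
\begin{equation}\label{trace}
\E\big[(\mathrm{Tr}\,\chi_x1_{(-\infty,2]}(H_{\eta,\La}))^2\big]\leq C.
\end{equation}

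If $\xi$ is at distance greater than $1$ from $\La^c$, the conditional density at $\xi$ is at least $e^{-z|\La|-U(\xi)}$. We call a configuration \emph{spaced} in a cube $\La$ if its points are at distance greater than $2$ from each other and from $\La^c$. For any measurable set $O$ of such configurations,
\begin{equation}\label{pattern}
P_\La(\eta\cap\La\in O)\geq e^{-C|\La|}\pi(O).
\end{equation}
The following fact replaces independence. If events $A_1,\dots,A_n$ are determined by $\eta$ in disjoint subsets $\La^1,\dots,\La^n$ of $\La$, and $P_{\La^i}(A_i)\leq p$ almost surely, then $P_\La(\bigcap_iA_i)\leq p^n$.

A finite configuration is \emph{admissible} if it lies in the support of $e^{-U}\pi$, and an infinite one is admissible if all its finite subsets are. Almost surely $\eta$ is admissible, and we only consider such $\eta$. Admissibility is preserved when a point is deleted, or added at distance greater than $1$ from the others. We put
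\[
E_0=\inf\{\inf\sigma(H_\xi)\mid\xi\text{ finite and admissible}\}\in[-\infty,0].
\]

\begin{lemma}\label{E0}
Almost surely $\inf\sigma(H_\eta)=E_0$. If $-\infty<E_0$ and $u<0$ on a set of positive measure, then $|V_\eta|\leq C$ for all admissible $\eta$.
\end{lemma}

\begin{proof}
A test function in $C_c^\infty$ sees finitely many points, so $H_\eta\geq E_0$ for admissible $\eta$. If $E>E_0$, some test function has energy below $E$ for all configurations near some admissible $\xi$. A large cube contains a translate of such a configuration, and nothing else, with conditional probability bounded below. So this happens somewhere almost surely.

For the second claim, choose $\varphi\in C_c^\infty$ with $\int u\varphi^2<0$. Suppose that admissible configurations could have arbitrarily many points in a unit ball. Then for each $n$ there would be admissible configurations of $n$ points arbitrarily close to the origin. Testing with $\varphi$ would give $E_0=-\infty$.
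\end{proof}

\section{The bottom of the spectrum}\label{sec:bottom}

From now on we assume one of the following conditions.

\begin{description}
\item[(F)] $u\geq0$ or $u\leq0$.
\item[(R)] $u$ is radial, $E_0<0$, and for some $\alpha>0$ the restriction of $u$ to $\{|x|>\alpha\}$ has a fixed sign and is not almost everywhere zero.
\end{description}

Condition \textbf{(R)} allows, for example, a repulsive core with an attractive tail. The inequality $E_0<0$ says that some admissible cluster has a bound state of negative energy.

\begin{theorem}\label{tail}
Assume \textbf{(F)} or \textbf{(R)}, and $E_0>-\infty$. For every stationary Gibbs point process and all small $\veps>0$,
\[
N(E_0+\veps)\leq\exp(-c|\log\veps|^d).
\]
\end{theorem}

\begin{remark}
The interest of Theorem \ref{tail} is in the case $E_0<0$; for $u\geq0$ see \cite{Sz}. The assumption $E_0<0$ cannot be dropped from \textbf{(R)}. Take hard spheres and $u=\Delta\phi/\phi$, where $\phi>0$ is smooth, radial and equal to $1$ outside a ball so small that the atoms do not overlap (cf.\ \cite{BLS}). Then $H_\eta$ is unitarily equivalent to $-\Phi^{-2}\nabla\cdot\Phi^2\nabla$ with $c\leq\Phi\leq C$, so $E_0=0$ and $N(\veps)$ is of order $\veps^{d/2}$.
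\end{remark}

The theorem follows from the existence of a local pattern that always costs energy.

\begin{proposition}\label{hardy}
Let $E_0>-\infty$. There are a cube $K=\La_k$, a ball $B\subset K$, and a set $O$ of configurations spaced in $K$, with $\pi(O)>0$, such that the following holds. If $\eta$ is admissible, the cubes $K+x_i$ are disjoint, and $(\eta-x_i)\cap K\in O$ for each $i$, then
\[
H_\eta-E_0\geq c\sum_i1_{B+x_i}.
\]
\end{proposition}

\begin{proof}[Proof under \textbf{(F)}]
Take $K=\La_3$. If $u\geq0$, then $E_0=0$, and we let $O$ consist of the single points close to the origin. If $u\leq0$, let $O=\{\emptyset\}$. Adding all the $x_i$ to $\eta$ gives an admissible configuration, so $H_\eta-E_0\geq\sum_i|u(\cdot-x_i)|$.
\end{proof}

The proof under \textbf{(R)} is in Section \ref{sec:sign}. We call the cubes $K+x_i$ \emph{marked}. Let $\Gamma$ be a union of cubes of side $\rho$ that overlap at most $2^d$ times and each contain a marked cube. Then
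\begin{equation}\label{spread}
H_\eta-E_0\geq e^{-C\rho}1_\Gamma.
\end{equation}
To see this, take $h=1$ if $u\geq0$. Otherwise $V_\eta$ is bounded, and we take a positive solution $h$ of $(H_\eta-E_0)h=0$ on $\R^d$, which exists by the Allegretto--Piepenbrink theorem \cite{CFKS}. In both cases $\ip f{(H_\eta-E_0)f}\geq\int h^2|\nabla(f/h)|^2$. On a cube of side $\rho$, Harnack's inequality gives $\sup h\leq e^{C\rho}\inf h$, and Poincar\'e's inequality gives $\int v^2\leq C\rho^{d+2}(\int|\nabla v|^2+\int_{B+x_i}v^2)$. We apply this to $v=f/h$, sum over the cubes, and use Proposition \ref{hardy}.

We only mark cubes of a fixed tiling by translates of $K$. By \eqref{pattern}, a large cube of side $\rho$ contains no marked cube with conditional probability at most $e^{-c\rho^d}$.

\begin{proof}[Proof of Theorem \ref{tail}]
Let $\rho$ be the largest integer for which the constant in \eqref{spread} is at least $2\veps$. Take a large cube $\La$ which is divided into cubes of side $\rho$. By \eqref{spread}, an eigenfunction of $H_{\eta,\La}$ with eigenvalue at most $E_0+\veps$ has at least half of its mass in those cubes that contain no marked cube. Thus \eqref{trace} and the Cauchy--Schwarz inequality give $N(E_0+\veps)\leq Ce^{-c\rho^d/2}$.
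\end{proof}

We now choose the interval of localization. Let $L_0$ be a large integer and $\veps_0=L_0^{-1/5}$.
\begin{itemize}
\item If $E_0>-\infty$, put $E_1=E_0+\veps_0$ and $I=[E_0,E_1]$. Call a cube $\La$ \emph{gapped} if $H_{\eta,\La}\geq E_0+2\veps_0$.
\item If $E_0=-\infty$, put $E_1=-L_0$ and $I=(-\infty,E_1]$. Call $\La$ \emph{gapped} if $|V_\eta|\leq L_0/2$ on $\La$.
\end{itemize}
In a gapped cube, for $E\in I$,
\begin{equation}\label{gap}
H_{\eta,\La}-E\geq\veps_0,\qquad V_\eta-E\geq-C\text{ on }\La.
\end{equation}
From \eqref{spread} with $\rho$ a small multiple of $\log L_0$, or from \eqref{Vbound}, we get
\begin{equation}\label{init}
P_{\La_{L+1}(x)}(\La_L(x)\text{ is not gapped})\leq CL^de^{-c(\log L_0)^d}\qquad(L\geq L_0).
\end{equation}

The second deterministic input concerns the change of energy when atoms are inserted into a given wave.

\begin{proposition}\label{detect}
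There are cubes $Q'=\La_{M'}\subset Q=\La_M$, a number $\delta>0$, and a set $O_1$ of configurations in $Q\setminus Q'$, spaced in $Q$ and with $\pi(O_1)>0$, such that the following holds for all large $L_0$ and all $E\in I$.

Let $\eta$ be admissible with $\eta\cap Q\in O_1$, let $\La=\La_{L_0}$ be gapped for $\eta$, and let $\psi$ be a real solution of $(H_\eta-E)\psi=0$ in $\La$. Then there is a set of nonempty $\xi\subset Q'$, of $\pi$-measure at least $\delta$, for which $(\eta\cap Q)\cup\xi$ is spaced in $Q$ and
\begin{equation}\label{det}
\big|\ip\psi{V_\xi\psi}-\ip{V_\xi\psi}{(H_{\eta\cup\xi,\La}-E)^{-1}V_\xi\psi}\big|\geq L_0^{-1}\ip\psi{|V_\xi|\psi}
\end{equation}
whenever $\La$ is gapped for $\eta\cup\xi$.
\end{proposition}

\begin{proof}[Proof under \textbf{(F)}, and under \textbf{(R)} with $E_0=-\infty$]
Take $Q'=\La_0$, $Q=\La_3$ and $O_1=\{\emptyset\}$. We show that every $\xi=\{y\}$ works. If $u\leq0$, both terms on the left of \eqref{det} contribute with the same sign. If $u\geq0$, put $v=V_\xi^{1/2}$. The left side equals
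\[
\ip{v\psi}{(1+v(H_{\eta,\La}-E)^{-1}v)^{-1}v\psi}\geq(1+C/\veps_0)^{-1}\|v\psi\|^2.
\]

In the remaining case, the resolvent has norm at most $2/L_0$. The spherical mean $m(r)$ of $\psi^2$ about $y$ satisfies $\Delta m\geq2|E|m$ for $r\leq1$. Hence $m/j$ is nondecreasing, where $j$ is the positive regular radial solution of $\Delta j=2|E|j$. For fixed $\alpha'>\alpha$ we have $j(\alpha')/j(\alpha)\to\infty$ as $E\to-\infty$. So $B(y,\alpha)$ carries a vanishing fraction of $\ip\psi{|V_\xi|\psi}$, and \eqref{det} follows.
\end{proof}

\section{Localization}\label{sec:loc}
\subsection{Main results}

\begin{theorem}\label{main}
Let $d\geq2$, let $U$ be an energy function, and assume \textbf{(F)} or \textbf{(R)}. There are $E_1>E_0$ and $c,C,\zeta>0$ such that the following hold for every Gibbs point process for $U$.
\begin{description}
\item[(a)] Almost surely, the spectrum of $H_\eta$ in $(-\infty,E_1)$ is nonempty and pure point, and each corresponding eigenfunction satisfies $\|\chi_x\varphi\|\leq C_\varphi e^{-c|x|}$.
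\item[(b)] For all sites $x,y$,
\[
\E\sup_F\|\chi_xF(H_\eta)\chi_y\|\leq Ce^{-|x-y|^\zeta},
\]
where $F$ ranges over the Borel functions with $|F|\leq1_{(-\infty,E_1)}$.
\item[(c)] If the process is stationary, then $N(E+\veps)-N(E-\veps)\leq Ce^{-|\log\veps|^\zeta}$ for real $E\in[E_0,E_1]$ and $0<\veps<1$.
\end{description}
\end{theorem}

\begin{remark}
For a Strauss process and $u\leq0$, we have $E_0=-\infty$. So the states counted by the asymptotics of \cite{N1} are localized.
\end{remark}

\begin{remark}
The process enters only through the facts listed in Section \ref{sec:gibbs}. These also hold for a pair interaction with a hard core which is bounded outside the core and is $O(|x|^{-d-\veps})$, because the energy of an added point is then bounded whenever it is finite. Theorems \ref{tail} and \ref{main} therefore hold for such interactions as well.
\end{remark}

\subsection{Good sites}

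In the rest of this section, distances between sites are taken in the maximum norm, $H=H_\eta$ and $V=V_\eta$. The letter $f$ denotes a real function in $H^2_{\rm loc}(\R^d)$, and $g=(H-E)f$. Events defined by quantifying over $f$ are measurable, since a countable dense set of $f$ suffices. We often use Caccioppoli's inequality: if $V-E\geq-t$ on $\La_1(y)$, with $t\geq1$, then
\begin{equation}\label{cacc}
\|\nabla f\|_y\leq C\sqrt t\,\big(\|f\|_{\La_1(y)}+\|g\|_{\La_1(y)}\big).
\end{equation}
We also need the following result of Bourgain and Klein \cite[Theorem 3.2]{BKl} (see also \cite[Theorem 2.1]{Kl}).

\begin{proposition}\label{ucp}
Let $\Omega\subset\R^d$ be open, let $W$ be real and measurable with $|W|\leq t$, and let $f\in H^2(\Omega)$ be real. Let $\Theta\subset\Omega$ be bounded and measurable with $\|f\|_\Theta>0$. Let $y\notin\overline\Theta$, and let $\varrho$ be the supremum of the Euclidean distances from $y$ to points of $\Theta$. Assume $\varrho\geq1$, $B(y,6\varrho+2)\subset\Omega$ and $0<\beta\leq\min\{\mathrm{dist}(y,\Theta),1/24\}$. Then
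\[
\Big(\frac\beta\varrho\Big)^{C_d(1+t^{2/3})\left(\varrho^{4/3}+\log(\|f\|_\Omega/\|f\|_\Theta)\right)}\|f\|_\Theta^2\leq\|f\|^2_{B(y,\beta)}+\beta^2\|(-\Delta+W)f\|_\Omega^2.
\]
\end{proposition}

We put
\[
\gamma_*=L_0^{-1/8},\qquad\gamma_L=\gamma_*+L^{-1/4},\qquad b=20d,\qquad p=12bd.
\]
All scales are integers, and all estimates below hold once $L_0$ is large enough.

\begin{definition}
A site $x$ is \emph{$(L,E)$-good} if, for every $f$,
\[
\|f\|_x\leq e^{\sqrt L}\max_{y\in\La_L(x)}e^{-\gamma_L|x-y|}\|g\|_y+e^{-\gamma_LL}\max_{y\in\La_L(x)}\|f\|_y.
\]
\end{definition}

This event is determined by $\eta\cap\La_{L+1}(x)$. No boundary condition is imposed on $f$.

\begin{proposition}\label{msa}
For every site $x$, every $E\in I$ and every $L\geq L_0$, almost surely
\begin{equation}\label{ind}
P_{\La_{L+1}(x)}(x\text{ is not $(L,E)$-good})\leq L^{-p}.
\end{equation}
If $L>L_0^{6b}$, the left side is at most $e^{-\ell}$, where $\ell=\lfloor L^{1/(6b)}\rfloor$.
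\end{proposition}

We start with the initial scales. If \eqref{gap} holds in $\La$, then, since $9\gamma_*^2\leq\veps_0/2$, the Combes--Thomas argument gives
\begin{equation}\label{CT}
\|\chi_x(H_{\eta,\La}-E)^{-1}\chi_y\|\leq L_0e^{-3\gamma_*|x-y|}.
\end{equation}
Let $\La=\La_L(x)$ with $L\geq L_0$. Take a smooth cutoff $\vartheta$ supported in $\La_{L-1}(x)$ and equal to $1$ on $\La_{L-2}(x)$. We have $\vartheta f=(H_{\eta,\La}-E)^{-1}(\vartheta g-[\Delta,\vartheta]f)$ and $\gamma_L\leq2\gamma_*$. So \eqref{cacc} and \eqref{CT} show that $x$ is $(L,E)$-good. As $d\geq2$, \eqref{init} now proves \eqref{ind} for $L_0\leq L\leq L_0^{6b}$.

\subsection{Resonances}

Fix $\ell\geq L_0$, and assume \eqref{ind} at all scales from $L_0$ to $\ell$. Fix $E\in I$ and put $\gamma=\gamma_\ell-2/\ell$, so that $\gamma\geq\gamma_*\geq\ell^{-1/8}$. We call $x$ \emph{regular} at $E$ if, for every $f$,
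\begin{equation}\label{reg}
\|f\|_x\leq e^{\sqrt\ell}\max_{y\in\La_\ell(x)}e^{-\gamma|x-y|}\|g\|_y+\tfrac12e^{-\gamma\ell}\max_{y\in\La_\ell(x)}\|f\|_y.
\end{equation}
This holds if $x$ is $(\ell,E')$-good for some $E'$ with $|E-E'|\leq e^{-2\ell}$. If $X$ is a finite set of regular sites and $X^+$ is its $\ell$-neighborhood, then
\begin{equation}\label{MP}
\|f\|_x\leq2e^{\sqrt\ell}\|g\|_{X^+}+\max_{y\in X^+\setminus X}e^{-\gamma|x-y|}\|f\|_y\qquad(x\in X).
\end{equation}
Indeed, take $y\in X^+$ maximizing $e^{-\gamma|x-y|}\|f\|_y$, and apply \eqref{reg} at $y$ if $y\in X$.

We put
\[
D=\ell^2,\qquad W=\ell^b,\qquad J=\ell^{2b},\qquad T=\ell^{3b-1}.
\]
A \emph{core} is a cube $\La_r(x)$ with $\ell\leq r\leq\ell^{2b+4}$. For $0\leq j\leq J+1$, let
\[
r_j=r+jD,\qquad S_j=\La_{r_j}(x),\qquad Z_j=S_j\setminus\La_{r_j-\ell}(x).
\]
We call $S_{J+1}$ the \emph{hull} of the core. For $j\geq1$, let $\cE_j$ be the event that $|V-E|\leq3\ell$ on $S_j$, and that $S_j\setminus Z_j$ has at most $\ell^{d+2}$ irregular sites, all of them in $\La_{r-1}(x)$. These events decrease in $j$. Define seminorms by
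\[
q_j(f)^2=\|f\|_{Z_j}^2+e^{2T+4\ell j}\|g\|_{S_j}^2.
\]
We say that $f$ \emph{falls at $j$} if $q_{j-1}(f)>q_j(f)$. Let $n_j$ be the largest dimension of a vector space whose nonzero elements all fall at $j$. Both $\cE_j$ and $n_j$ are determined by $V$ on $S_j$. The core is \emph{resonant} if $\cE_{J+1}$ holds and $n_J\geq1$.

\begin{proposition}\label{res}
Almost surely, $P_{\La_{r_{J+1}+1}(x)}(\La_r(x)\text{ is resonant})\leq e^{-\ell^2}$.
\end{proposition}

We prepare two lemmas. We take the core centered at the origin.

\begin{lemma}\label{layers}
On $\cE_k$ the following hold.
\begin{description}
\item[(a)] $\|f\|_{S_j}\leq e^Tq_j(f)$ for $j\leq k$.
\item[(b)] Let $1\leq j\leq k$. If $f$ falls at $j$, then $q_{t-1}(f)\geq e^\ell q_t(f)$ for $0<t<j$. If not, then $q_{t+1}(f)\geq e^\ell q_t(f)$ for $j\leq t<k$.
\item[(c)] $\ell^{3d}\geq n_1\geq\dots\geq n_k$.
\item[(d)] If $1\leq i<k$ and $n_i=n_k$, then for each $f_0$ there is $f$, either zero or falling at $k$, such that $f-f_0$ does not fall at $i$.
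\end{description}
\end{lemma}

\begin{proof}
(a) Let $\vartheta$ be a cutoff which passes from $1$ to $0$ in the middle of $Z_j$. By \eqref{cacc},
\begin{equation}\label{cut}
\|(H-E)\vartheta f\|\leq C\sqrt\ell\,q_j(f).
\end{equation}
Apply Proposition \ref{ucp} to $\vartheta f$ with $\Omega=\R^d$, $\Theta=S_j$, the potential $(V-E)1_{S_j}$, and a ball just outside $S_j$, on which $\vartheta f$ vanishes. Here $\varrho\leq C\ell^{2b+4}$, so the loss is at most $\exp(C\ell^{8b/3+6}\log\ell)\leq e^{T/2}$.

(b) Apply \eqref{MP} to $X=\{r_{t-1}<|x|\leq r_{t+1}-\ell\}$, for which $X^+\setminus X=Z_{t-1}\cup Z_{t+1}$. Since $\gamma(D-\ell)\geq\ell^{3/2}$, and the weight of $\|g\|$ grows by $e^{2\ell}$ at each step, we get
\[
q_t(f)\leq e^{-\ell}\max\{q_{t-1}(f),q_{t+1}(f)\}\qquad(0<t<k).
\]
Both claims follow by induction on $t$.

(c) The monotonicity follows from (b). Let $f$ fall at $1$, let $Y$ be the set of irregular sites in $S_1\setminus Z_1$, and put $\mu=\max_{y\in Y}\|f\|_y$ (zero if $Y=\emptyset$). By \eqref{MP}, $\|f\|_x\leq\mu+e^{-\ell}q_1(f)$ on $S_0$. Since $q_1(f)<q_0(f)$, this gives $0<q_0(f)\leq\ell^C\mu$. Hence $\|f\|_x\leq2\mu$ on $S_0$ and $\|g\|_{S_0}\leq\mu$. At a site $y\in Y$ attaining $\mu$, \eqref{cacc} gives $\|\nabla f\|_y\leq C\sqrt\ell\|f\|_y$. Divide the unit cubes of $Y$ into cubes of side about $c\ell^{-1/2}$. By Poincar\'e's inequality, the averages of $f$ over these cannot all vanish. Thus $n_1\leq C\ell^{d+2+d/2}\leq\ell^{3d}$.

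(d) Take a space of dimension $n_k$ whose nonzero elements fall at $k$. By (b), the quadratic form $q_{i-1}^2-q_i^2$ is positive definite on it. Let $f$ be the projection of $f_0$ onto this space, orthogonal with respect to that form. If $f-f_0$ fell at $i$, we would have $n_i\geq n_k+1$.
\end{proof}

Put $s=30d$. We call an index $j$ with $W<j\leq J-W$ \emph{eligible} if $\cE_j$ holds, $n_{j-W}=n_j$, and there is $f_0$ falling at $j$ with
\begin{equation}\label{elig}
q_{j-2}(f_0)=1,\qquad q_{j-s}(f_0)<e^W.
\end{equation}
We say that $\eta$ \emph{stalls} at $j$ if $\cE_{j+W}$ holds and $n_{j+W}=n_j$. Let $\cF_j$ be generated by $\eta$ in $\La_{r_j+1}$ and outside $\La_{r_{J+1}+1}$. Eligibility of $j$ is $\cF_j$-measurable, and stalling at $j$ is $\cF_{j+W}$-measurable.

\begin{lemma}\label{stall}
There is $p_0>0$, independent of $L_0$, $\ell$ and $E$, such that $P(\eta\text{ stalls at }j\mid\cF_j)\leq1-p_0$ whenever $j$ is eligible.
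\end{lemma}

\begin{proof}
\emph{(Choice of a cell)}
By Lemma \ref{layers} (b), a function $f_0$ as in \eqref{elig} has $q_{j-1}(f_0)\leq e^{-\ell}$, and so $\|f_0\|_{Z_{j-2}}\geq1/2$. Let $x_0$ be the first site of $Z_{j-2}$, in a fixed order, at which some such $f_0$ has $\|f_0\|_{x_0}>2e^{-\ell}$. Let $y_*$ be the first site with $|y_*|=r_j+\lfloor D/2\rfloor$ and $|y_*-x_0|\leq3D$. These sites are $\cF_j$-measurable. We translate $Q$, $Q'$, $O_1$ and $\La=\La_{L_0}$ of Proposition \ref{detect} to the center $y_*$.

Call $\eta$ \emph{calm} if $\La$ is gapped and each $y\in\La_\ell(y_*)$ is $(\max\{L_0,|y-y_*|\},E)$-good. This depends only on $\eta\cap\La_{2\ell+1}(y_*)$, which lies in the unrevealed region. By \eqref{init} and \eqref{ind},
\begin{equation}\label{calm}
P(\eta\text{ is not calm}\mid\cF_j)\leq CL_0^{d-p}.
\end{equation}

We prove the following claim. \emph{If $\eta\cap Q\in O_1$, and $\eta$ is calm and stalls at $j$, then there is a solution $\psi$ such that, for each $\xi$ provided by Proposition \ref{detect}, the configuration $\eta\cup\xi$ is not calm or does not stall.}

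Given the claim, condition on $\eta\setminus Q$. By Fubini's theorem and \eqref{pattern}, the event that $\eta$ is not calm or does not stall has probability at least $e^{-C|Q|}\pi(O_1)\min\{1,\delta\}$. Calling this number $2p_0$, we get the lemma from \eqref{calm}.

\emph{(Two decaying functions)}
Put $i=j-W$ and $k=j+W$, so that $n_i=n_k$. Fix $f_0$ as above, and take $f$ from Lemma \ref{layers} (d). By part (b) of that lemma,
\[
q_{j-2}(f-f_0)\leq e^{-\ell}q_{j-1}(f-f_0)\leq e^{-2\ell}(1+q_{j-2}(f)).
\]
Hence $q_{j-2}(f-f_0)\leq3e^{-2\ell}$, and using (b) again,
\begin{equation}\label{shadow}
q_t(f-f_0)\leq3e^{-\ell(j-t)}\quad(i\leq t\leq j-2),\qquad q_k(f)\leq e^{-\ell W}.
\end{equation}
In particular $\|g\|_{S_k}\leq e^{-T-\ell W}$ and $\|f\|_{S_k}\leq e^{T-\ell W}$. The function $\psi=f-(H_{\eta,\La}-E)^{-1}g$ is an exact solution in $\La$, and
\begin{equation}\label{psi}
\|\psi-f\|_\La\leq L_0e^{-T-\ell W}.
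\end{equation}

Let $\xi$ be given by Proposition \ref{detect}, and suppose that $\eta'=\eta\cup\xi$ is also calm and stalls. Construct $f'$ for $H'=H_{\eta'}$ from the same $f_0$, and put $g'=(H'-E)f'$. It satisfies the same bounds as $f$, and the seminorms $q_t$ with $t\leq j$ are the same for $\eta$ and $\eta'$. Therefore
\begin{equation}\label{diff}
\|f'-f\|_{Z_i\cup Z_k}\leq8e^{-\ell W}.
\end{equation}
We derive incompatible bounds for $A=\ip\psi{|V_\xi|\psi}$.

\emph{(Upper bound)}
With a cutoff $\vartheta$ passing from $1$ to $0$ in the middle of $Z_k$, Green's identity reads
\[
\ip f{V_\xi f'}=\int\vartheta(fg'-f'g)-\int\nabla\vartheta\cdot(f\nabla f'-f'\nabla f).
\]
By \eqref{cacc}, the right side is $O(\sqrt\ell e^{-2\ell W})$. With \eqref{psi} we get
\begin{equation}\label{green}
|\ip\psi{V_\xi f'}|\leq e^{-\ell W}.
\end{equation}

Next we identify $f'$ on $Q$. Let $v=(H_{\eta',\La}-E)^{-1}V_\xi\psi$, let $\vartheta_0$ be a cutoff supported in $\La_{L_0-1}(y_*)$ and equal to $1$ on $\La_{L_0-2}(y_*)$, and put $w=f'-f+\vartheta_0v$. Then
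\[
(H'-E)w=g'-g+V_\xi(\psi-f)-[\Delta,\vartheta_0]v.
\]
By \eqref{CT} and \eqref{psi}, its norm on $S_k$ is at most $\sigma=e^{-\ell W}+e^{-\gamma_*L_0}\|V_\xi\psi\|$.

Let $\mu$ be the maximum of $e^{-\gamma_*|y-y_*|}\|w\|_y$ over $r_i-\ell<|y|\leq r_k$, attained at $y$. If $y\in Z_i\cup Z_k$, then $\mu\leq8e^{-\ell W}$ by \eqref{diff}. Otherwise we use the goodness of $y$ given by calmness if $|y-y_*|\leq\ell$, and \eqref{reg} if not. If $L$ is the scale used, the second term is at most $\frac12e^{-\gamma_*L}$ times the maximum, and $\sqrt L-\gamma_*|y-y_*|\leq\sqrt{L_0}$. So $\mu\leq e^{\sqrt{L_0}}\sigma+\mu/2$. Since $\gamma_*L_0=L_0^{7/8}$, in either case
\[
\|w+f-\psi\|_Q\leq L_0^{-2}\|V_\xi\psi\|+e^{-\ell W/2}.
\]
On $Q$ we have $f'=\psi-v+(w+f-\psi)$. Insert this in \eqref{green}, and use \eqref{det} and $\|V_\xi\psi\|^2\leq CA$. We obtain
\[
L_0^{-1}A\leq e^{-\ell W}+CL_0^{-2}A+C\sqrt A\,e^{-\ell W/2},
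\]
so that $A\leq CL_0^2e^{-\ell W}$.

\emph{(Lower bound)}
There is a ball $B(y,\beta)\subset Q$ of fixed radius $\beta\leq1/24$ on which $|V_\xi|\geq c$. Apply Proposition \ref{ucp} to $f$, with $\Theta$ the unit cube at $x_0$ and $\Omega=B(y,6\varrho+2)$. Here $\varrho\leq4\sqrt dD$, so $\Omega\subset X=\{r_{j-s}<|x|\leq r_k-\ell\}$. By \eqref{elig}, \eqref{shadow} and \eqref{MP} on $X$, we have $\|f\|_\Theta\geq e^{-\ell}$ and $\|f\|_\Omega\leq e^{2W}$. The loss in Proposition \ref{ucp} is thus at most $\exp(C\ell^{2/3}W\log\ell)$. The terms $\|g\|_\Omega$ and $\|\psi-f\|_\La$ are negligible, so $A\geq\exp(-\ell^{3/4}W)$. This contradicts the upper bound and proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{res}]
Suppose that the core is resonant, and let $f_0$ fall at $J$. By Lemma \ref{layers}, $q_t(f_0)$ decreases in $t\leq J$ and $q_0(f_0)\leq2e^Tq_J(f_0)$. Hence $q_{j-s}(f_0)\geq e^Wq_{j-2}(f_0)$ for at most $s(T+1)/W$ indices $j$. Also $n_{j-W}\neq n_j$ for at most $\ell^{3d}W$ indices. Both numbers are $o(J)$, so at least $J/2$ indices are eligible.

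Let $\tau_1$ be the first eligible index, and $\tau_{m+1}$ the first one which is at least $\tau_m+W$. These are stopping times, equal to $\infty$ if there is no such index. Call trial $m$ a success if $\tau_m=\infty$ or $\eta$ does not stall at $\tau_m$. By Lemma \ref{stall}, each trial succeeds with conditional probability at least $p_0$, given the earlier trials.

If the core is resonant, the first $\lfloor\ell^b/2\rfloor$ of the $\tau_m$ are finite. Each success among them lowers $n_j$, so there are at most $\ell^{3d}$ successes. The Chernoff bound shows that this has probability at most $e^{-\ell^2}$.
\end{proof}

\subsection{Proof of Proposition \ref{msa}}

Let $L>L_0^{6b}$ and $\ell=\lfloor L^{1/(6b)}\rfloor$, and assume \eqref{ind} at the smaller scales. We call $\La_L(x)$ \emph{tame} if $|V|\leq\ell$ on it and, for every $E\in I$ with $E\geq-2\ell$, the irregular sites of $\La_{L-\ell}(x)$ can be covered by at most $\ell$ cubes $\La_{3\ell}(y)$.

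If the covering fails at $E$, there are $\ell$ irregular sites at mutual distances greater than $3\ell$. None of them is $(\ell,E')$-good, where $E'$ is the nearest point of an $e^{-2\ell}$-net in $I\cap[-2\ell,\infty)$. Hence
\begin{equation}\label{tame}
P_{\La_{L+1}(x)}(\La_L(x)\text{ is not tame})\leq CL^de^{-2\ell}+C\ell e^{2\ell}\big((2L+1)^d\ell^{-p}\big)^\ell\leq\tfrac12e^{-\ell}.
\end{equation}
There are at most $\ell^C$ cores in $\La_L(x)$. So \eqref{tame}, Proposition \ref{res} and the next lemma bound the left side of \eqref{ind} by $e^{-\ell}\leq L^{-p}$, which completes the induction.

\begin{lemma}\label{patch}
Let $\La_L(x)$ be tame and $E\in I$. If no core with hull in $\La_{L-\ell}(x)$ is resonant at $E$, then $x$ is $(L,E)$-good.
\end{lemma}

\begin{proof}
If $E<-2\ell$, then \eqref{gap} holds and $x$ is good. Let $E\geq-2\ell$. Start from the cores $\La_{3\ell+1}(y)$ given by the covering. If the hulls of two cores of radii $r,r'$ meet, replace the two by a core of radius at most $r+r'+(J+1)D+1$ containing both. We end with disjoint hulls of total diameter at most $\ell^{2b+4}$.

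Put $L'=L-\ell^{2b+5}$, and keep only the hulls that meet $\La_{L'}(x)$. They lie in $\La_{L-\ell}(x)$, and each satisfies $\cE_{J+1}$, hence $n_J=0$. By Lemma \ref{layers}, in each of them
\begin{equation}\label{safe}
q_J(f)\leq e^{-\ell}\|f\|_{Z_{J+1}}+e^{2T}\|g\|_{S_{J+1}},\qquad\|f\|_{S_J}\leq e^Tq_J(f).
\end{equation}

Let $d(y)$ be the distance from $x$ to $y$ when travel inside these hulls is free. It is $1$-Lipschitz and constant on each hull, and $d(y)\geq|x-y|-\ell^{2b+4}$. Let $X$ be $\La_L(x)$ with the sets $S_J\setminus Z_J$ of these cores removed. Put
\[
\mu=\max_{y\in X}e^{-\gamma d(y)}\|f\|_y,\qquad\sigma=\max_{y\in\La_L(x)}e^{-\gamma d(y)}\|g\|_y,\qquad m=\max_{y\in\La_L(x)}\|f\|_y,
\]
and let $y$ attain $\mu$. There are three cases.
\begin{itemize}
\item If $|x-y|>L'$, then $\mu\leq e^{T-\gamma L}m$.
\item If $y$ lies in the layer $Z_J$ of a core, then \eqref{safe} and $Z_{J+1}\subset X$ give $\mu\leq\mu/2+\ell^Ce^{2T}\sigma$.
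\item Otherwise $y$ is regular and $\La_\ell(y)\subset X$, so $\mu\leq\mu/2+e^{\sqrt\ell}\sigma$.
\end{itemize}
If $x\in X$, then $\|f\|_x\leq\mu$. If not, \eqref{safe} gives $\|f\|_x\leq e^T(\mu+\ell^Ce^{2T}\sigma)$. In all cases
\[
\|f\|_x\leq e^{4T}\Big(\max_{y\in\La_L(x)}e^{-\gamma|x-y|}\|g\|_y+e^{-\gamma L}m\Big).
\]
Finally, $4T\leq\sqrt L\leq(\gamma-\gamma_L)L$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We now fix $L_0$. To treat all energies at once, we compare two sites at different scales, in the spirit of the spectral reduction of \cite{BK}.

\begin{lemma}\label{two}
There is $\zeta>0$ with the following property. Let $|x-y|$ be large, $L=\lfloor|x-y|/3\rfloor$ and $\ell=\lfloor L^{1/(6b)}\rfloor$. With probability at least $1-e^{-L^{2\zeta}}$, for every $E\in I$, either $y$ is $(L,E)$-good or $x$ is regular at $E$ (at scale $\ell$).
\end{lemma}

\begin{proof}
Condition on $\eta\setminus\La_{\ell+1}(x)$, and assume that $\La_L(y)$ is tame. Let $\Sigma$ be the set of Dirichlet eigenvalues below $2$ of all hulls in $\La_L(y)$. It is now deterministic and has at most $L^C$ elements.

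If $y$ is not $(L,E)$-good, some core is resonant by Lemma \ref{patch}. If $f$ falls at $J$, Lemma \ref{layers} (b) gives $\|f\|_{Z_0}\geq q_0(f)/2\geq e^{\ell(J-1)}q_J(f)/2$. So \eqref{cut} shows that $E$ is within $e^{-2\ell}$ of $\Sigma$.

For each point of $\Sigma$, let $E'$ be the nearest point of $I$. By Proposition \ref{msa}, $x$ is $(\ell,E')$-good for all these $E'$, except with probability $L^C\exp(-\lfloor\ell^{1/(6b)}\rfloor)$. Then $x$ is regular at every $E\in I$ within $e^{-2\ell}$ of $\Sigma$. Together with \eqref{tame}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(b) Let $\La$ be a large cube, and let $\varphi_n$ be real orthonormal eigenfunctions of $H_{\eta,\La}$ for the eigenvalues in $I$. On the event of Lemma \ref{two},
\[
\|\varphi_n\|_x\|\varphi_n\|_y\leq e^{-\gamma_*\ell}\|\varphi_n\|^2_{\La_\ell(x)\cup\La_L(y)}.
\]
By \eqref{trace} and the Cauchy--Schwarz inequality, $\E\sum_n\|\varphi_n\|_x\|\varphi_n\|_y\leq Ce^{-|x-y|^\zeta}$ uniformly in $\La$, after decreasing $\zeta$ if necessary. As $\La\uparrow\R^d$, the operators $H_{\eta,\La}$ converge to $H_\eta$ in the strong resolvent sense. So the lower limit of these sums bounds $\|\chi_xF(H_\eta)\chi_y\|$ for continuous, compactly supported $F$ with $|F|\leq1_{(-\infty,E_1)}$. By regularity of the spectral measures, it does so for all Borel $F$ of this kind. Fatou's lemma gives (b).

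(a) The spectrum below $E_1$ is nonempty by Lemma \ref{E0}, and pure point by (b) and the RAGE theorem \cite{CFKS}. By the Borel--Cantelli lemma, almost surely, for each $x$ the event of Lemma \ref{two} holds for all distant $y$. Let $\varphi$ be a real eigenfunction with eigenvalue $E<E_1$, and choose $x$ with $\|\varphi\|_x>0$. Then \eqref{reg} fails at $x$ for all large $\ell$. So all distant $y$ are $(L,E)$-good, and $\|\varphi\|_y\leq e^{-\gamma_*L}\|\varphi\|$ with $L=\lfloor|x-y|/3\rfloor$.

(c) Let $\veps$ be small and $L=\lfloor|\log\veps|/2\rfloor$. If $x$ is $(L,E)$-good and $\La_{L+1}(x)\subset\La$, each eigenfunction of $H_{\eta,\La}$ with eigenvalue within $\veps$ of $E$ satisfies $\|\varphi\|_x\leq2e^{-\gamma_*L}\|\varphi\|_{\La_L(x)}$. By \eqref{trace} and Proposition \ref{msa},
\[
\E\,\mathrm{Tr}\,\chi_x1_{[E-\veps,E+\veps]}(H_{\eta,\La})\leq CL^de^{-2\gamma_*L}+Ce^{-\ell/2}.
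\]
We average over $x$ and let $\La\uparrow\R^d$.
\end{proof}

\section{Single site potentials that change sign}\label{sec:sign}

It remains to prove Propositions \ref{hardy} and \ref{detect} under \textbf{(R)} with $-\infty<E_0<0$. In this section $|x|$ is the Euclidean norm. We put $\kappa=\sqrt{-E_0}$, and $e_\omega(x)=e^{\kappa\omega\cdot x}$ for unit vectors $\omega$. Let $\cG(|x|)$ be the kernel of $(-\Delta+\kappa^2)^{-1}$, so that $\cG(\rho)\sim c\rho^{-(d-1)/2}e^{-\kappa\rho}$.

\subsection{Scattering by sparse configurations}

First, $E_*=\inf\sigma(-\Delta+u)$ is larger than $E_0$. This is clear if $E_*=0$. Otherwise the positive ground state $\phi$ is radial, and outside $B(0,1)$ it is $c_1>0$ times the free Green function at $E_*$. Put $\phi_y=\phi(\cdot-y)$ for large $|y|$. Green's formula gives $\int u\phi\phi_y=-c_1\phi(y)$, and so
\[
\ip{\phi+\phi_y}{(H_{\{0,y\}}-E_*)(\phi+\phi_y)}=-2c_1\phi(y)+O(\phi(y)^2)<0.
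\]
By the IMS formula \cite{CFKS}, there are therefore $\rho_0>2$ and $c_0>0$ such that $H_\xi\geq E_0+c_0$ for every finite $\xi$ whose points are more than $\rho_0$ apart. We call such $\xi$ \emph{sparse}.

For sparse $\xi$, for $E$ near $E_0$ and for real $\psi\in L^2_{\rm loc}$, put
\[
\psi_\xi=\psi-(H_\xi-E)^{-1}V_\xi\psi,\qquad F_\xi(\psi)=\ip\psi{V_\xi\psi_\xi}.
\]
We write $F_\xi(\cdot,\cdot)$ for the associated bilinear form, and $F=F_{\{0\}}$. Unless stated otherwise, $E=E_0$. Completing the square gives
\begin{equation}\label{var}
F_\xi(\psi)=\inf_{\varphi\in C_c^\infty}\big\{\ip\psi{V_\xi\psi}+2\ip\varphi{V_\xi\psi}+\ip\varphi{(H_\xi-E)\varphi}\big\}.
\end{equation}
If $\xi\cup\xi'$ is sparse, has a bounded number of points, and $\rho=\mathrm{dist}(\xi,\xi')$ is large, then
\begin{equation}\label{comp}
F_{\xi\cup\xi'}(\psi)=F_\xi(\psi)+F_{\xi'}(\psi_\xi)+O\big(\cG(\rho)^2\|V_{\xi'}\psi_\xi\|^2\big).
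\end{equation}
Indeed, by \eqref{var} this is exact if $F_{\xi'}$ is computed with the resolvent of $H_{\xi\cup\xi'}$. By the resolvent identity, that resolvent differs from the one of $H_{\xi'}$ by $O(\cG(\rho)^2)$ on the support of $V_{\xi'}$.

\begin{lemma}\label{edge}
Uniformly for $E$ near $E_0$, each real solution of $(\Delta+E)\psi=0$ in $B(0,2)$ satisfies
\[
|F(\psi)|\geq\tfrac34\ip\psi{|u|\psi}-C\|\psi\|^2_{B(0,\alpha/2)},\qquad\|\psi\|^2_{B(0,\alpha)}\leq C\ip\psi{|u|\psi}.
\]
Moreover, $F(\psi)\neq0$ if $\psi\neq0$ is a radial function times a spherical harmonic of large degree.
\end{lemma}

\begin{proof}
All these quadratic forms are diagonal with respect to spherical harmonics. In degree $n\geq1$ we have $-\Delta+u-E\geq n^2|x|^{-2}$, so the resolvent restricted to $B(0,1)$ has norm at most $n^{-2}$. The positive regular radial factor $j_n(r)$ of a solution is such that $j_n(r)/r^n$ increases. So the fraction of $\ip\psi{|u|\psi}$ that comes from $|x|<\alpha$ tends to zero as $n\to\infty$. Hence $\pm F(\psi)\geq\frac34\ip\psi{|u|\psi}$ in all large degrees, with the sign of $u$ on $|x|>\alpha$. In the finitely many other degrees, $\|\psi\|_{B(0,1)}\leq C\|\psi\|_{B(0,\alpha/2)}$. The second inequality holds because each $j_n$ increases.
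\end{proof}

The next lemma says that three atoms suffice to detect any wave with an exponential bound.

\begin{lemma}\label{liou}
Let $\psi\neq0$ be a real solution of $\Delta\psi=\kappa^2\psi$ on $\R^d$, with $|\psi(x)|\leq Ce^{\theta\cdot x}$ for some $\theta\in\R^d$. Then $F_\xi(\psi)\neq0$ for some sparse $\xi$ with at most three points.
\end{lemma}

\begin{proof}
The scattered wave $w=\psi_{\{0\}}-\psi=-\cG*(u\psi_{\{0\}})$ satisfies
\begin{equation}\label{far}
w(\rho\nu+x)/\cG(\rho)\to-A(\nu)e_{-\nu}(x)\quad(\rho\to\infty),\qquad A(\nu)=F(\psi,e_\nu),
\end{equation}
locally uniformly in $x$. The function $A$ is real analytic on the unit sphere, which is connected.

We may assume $A\not\equiv0$ after translating $\psi$. Indeed, let $Y$ be a homogeneous harmonic polynomial of large degree $n$. The function $\int Y(\nu)e_\nu\,d\nu$ is a radial function times $Y$, and the $Y$-component of $\psi$ is proportional to $Y(\nabla)\psi(0)$. By rotation invariance and Lemma \ref{edge}, $\int AY\,d\nu=t_nY(\nabla)\psi(0)$ with $t_n\neq0$. If $A\equiv0$ for all translates, then $Y(\nabla)\psi\equiv0$ for all such $Y$. But $\sum_YY(\nabla)^2$, summed over an orthonormal basis, is a positive multiple of $\Delta^n$. This would give $\kappa^{2n}\psi=0$.

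The bounded function $e^{-\theta\cdot x}\psi$ has Fourier transform supported in $\{k\mid\theta\cdot k=0,\ |k|^2=|\theta|^2-\kappa^2\}$. So either $\psi$ is a multiple of some $e_\omega$, or $|\theta|>\kappa$.

Let $\psi=e_\omega$. We show that two points suffice. If $F(e_\omega)\neq0$, we are done. Otherwise $F_{\{y\}}(e_\omega)=0$ for all $y$. Choose $\nu$ with $A(\nu)A(-\nu)\neq0$ and put $y=\rho\nu$. By \eqref{comp} and \eqref{far},
\[
F_{\{0,y\}}(e_\omega)=-2e_\omega(y)\cG(\rho)\big(A(\nu)A(-\nu)+o(1)\big)+O\big(\cG(\rho)^2(1+e_\omega(y)^2)\big).
\]
This is nonzero for large $\rho$, since $e^{\kappa\rho}\cG(\rho)\to0$.

Let $|\theta|>\kappa$. Choose $\nu$ with $\theta\cdot\nu<-\kappa$ and $A(\nu)\neq0$. Near $\rho\nu$ we have $\psi=o(\cG(\rho))$, so the scattered wave dominates there. By the previous case, $F_{\xi'}(e_{-\nu})\neq0$ for some sparse $\xi'$ with at most two points. Then
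\[
\cG(\rho)^{-2}\big(F_{\{0\}\cup(\xi'+\rho\nu)}(\psi)-F_{\{0\}}(\psi)\big)\to A(\nu)^2F_{\xi'}(e_{-\nu})\neq0,
\]
so one of the two terms is nonzero.
\end{proof}

\subsection{Proof of Proposition \ref{hardy} under (R)}

Put $\cQ_\eta(f)=\int|\nabla f|^2+(V_\eta-E_0)f^2$. If two such integrands agree outside a bounded set, the difference of the forms means the integral of the difference.

\begin{lemma}\label{improve}
There is a sparse $\Xi$ with the following property. For each positive solution $\Psi$ of $(H_\Xi-E_0)\Psi=0$ on $\R^d$, there are a sparse $\Xi'$ and $\varphi\in C_c^\infty$ such that $\cQ_{\Xi'}(\Psi+\varphi)-\cQ_\Xi(\Psi)<0$.
\end{lemma}

\begin{proof}
For any sparse $\Xi$, the function $\psi=\Psi+\cG*(V_\Xi\Psi)$ solves $\Delta\psi=\kappa^2\psi$, and $\Psi=\psi_\Xi$. So $\psi\neq0$, and $\psi\geq0$ by the maximum principle. Hence $\psi=\int e_\omega\,\mu(d\omega)$ for a finite positive measure $\mu$ \cite{CaL}, and $\log\psi$ is convex and $\kappa$-Lipschitz. By \eqref{var}, it suffices to find $\Xi'$ with $F_{\Xi'}(\psi)<F_\Xi(\psi)$.

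By Lemma \ref{liou} and compactness, there are sparse $\xi_1,\dots,\xi_n$ and $\delta_1>0$ with $\max_i|F_{\xi_i}(e_\omega)|\geq\delta_1$ for all $\omega$. Let $B_1$ be a ball containing the supports of all $V_{\xi_i}$. Put $\xi_0=\emptyset$, and give $k\in\Z^d$ the color $i(k)=k_1\bmod(n+1)$. For a small $\veps>0$ and then a large $\rho$, let
\[
\Xi=\bigcup_{|k|\leq\kappa/\veps+n+d}(\xi_{i(k)}+\rho k).
\]

Put $\Phi(x)=\rho^{-1}\log\psi(\rho x)$, let $x_0$ maximize $\Phi(x)-\veps|x|^2$, and put $\theta=\nabla\Phi(x_0)$. Then $|x_0|\leq\kappa/\veps$ and
\[
0\leq\Phi(x)-\Phi(x_0)-\theta\cdot(x-x_0)\leq\veps|x-x_0|^2.
\]
By convexity, $|\nabla\Phi(x)-\theta|\leq4\veps|x-x_0|$. All colors occur among the sites $k$ with $|k-x_0|\leq n+d$. At these sites, $\psi(\rho k+x)/\psi(\rho k)=e^{\theta\cdot x}+O(\veps)$ on $B_1$. The equation for $\psi$ forces $|\theta|=\kappa+O(\veps)$, so we may replace $e^{\theta\cdot x}$ by one $e_\omega$, common to all these sites.

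Choose $i$ with $|F_{\xi_i}(e_\omega)|\geq\delta_1$. If $F_{\xi_i}(e_\omega)<0$, we add $\xi_i+\rho k$ at one of these sites of color $0$. If $F_{\xi_i}(e_\omega)>0$, we remove the cluster at one of these sites of color $i$. This defines $\Xi'$.

Let $\Xi''$ consist of the clusters at the sites other than $k$. For distinct sites $k',k''$,
\[
\cG(\rho|k'-k''|)\psi(\rho k'')\leq C\rho^{-(d-1)/2}\psi(\rho k').
\]
On the cluster at $k'$, the function $\psi_{\Xi''}$ is a bounded operator applied to the sum of $\psi$ and the waves from the other clusters. So the maximum $m$ of $\|\psi_{\Xi''}\|_{B_1+\rho k'}/\psi(\rho k')$ over the clusters satisfies $m\leq C+o(1)m$ as $\rho\to\infty$. Therefore $\psi_{\Xi''}=\psi+o(\psi(\rho k))$ on $B_1+\rho k$, uniformly in $\psi$. Now \eqref{comp} gives
\[
F_{\Xi'}(\psi)-F_\Xi(\psi)\leq\psi(\rho k)^2\big(-\delta_1+O(\veps)+o(1)\big)<0.\qedhere
\]
\end{proof}

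\begin{proof}[Proof of Proposition \ref{hardy}]
Let $B=B(0,1)$. There are $K=\La_k$, a neighborhood $O$ of $\Xi$ consisting of sparse configurations spaced in $K$, and $c>0$, with the following property. For each $\xi\in O$ and each solution $\Psi\geq0$ of $(H_\xi-E_0)\Psi=0$ in $\La_{k-1}$, there are $\Xi'$ spaced in $K$ and $\varphi\in C_c^\infty(\La_{k-1})$ with
\begin{equation}\label{gain}
\cQ_{\Xi'}(\Psi+\varphi)-\cQ_\xi(\Psi)\leq-c\|\Psi\|_B^2.
\end{equation}
Otherwise, take counterexamples with $k\to\infty$, $\xi\to\Xi$, $c\to0$ and $\|\Psi\|_B=1$. By Harnack's inequality and elliptic estimates, a subsequence converges in $C^1_{\rm loc}$ to a positive solution for $H_\Xi$ on $\R^d$. The strict gain of Lemma \ref{improve} then persists along the subsequence, a contradiction.

Let $f\in C_c^\infty$ be real. In each cube $\La_{k-1}+x_i$ that meets its support, write $|f|=\Psi_i+f_i$, where $f_i\in H_0^1$ and $\Psi_i$ is a solution. The Dirichlet operator there is at least $E_0+c_0$, so this is possible and $\Psi_i\geq0$. With $\tilde f=|f|-\sum_if_i$,
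\[
\cQ_\eta(f)=\cQ_\eta(\tilde f)+\sum_i\cQ_\eta(f_i)\geq\cQ_\eta(\tilde f)+c_0\sum_i\|f_i\|^2.
\]
Make the change \eqref{gain} in all these cubes at once. The new configuration is admissible, so its form is nonnegative. Hence $\cQ_\eta(\tilde f)\geq c\sum_i\|\Psi_i\|^2_{B+x_i}$, and the proposition follows.
\end{proof}

\subsection{Proof of Proposition \ref{detect} under (R)}

We first treat an empty background.

\begin{lemma}\label{free}
There are $M'$ and $\delta>0$ with the following property. Let $|E-E_0|\leq\delta$, and let $\psi$ be a real solution of $(\Delta+E)\psi=0$ in $\La_{M'+2}$. Then the sparse $\xi\subset\La_{M'}$ with $1\leq\#\xi\leq3$ and $|F_\xi(\psi)|\geq\delta\ip\psi{|V_\xi|\psi}$ form a set of $\pi$-measure at least $\delta$.
\end{lemma}

\begin{proof}
Suppose not, and take counterexamples $\psi_n\neq0$ with $M'=n$ and $\delta=1/n$. By Lemma \ref{edge}, $\|\psi_n\|_{B(y,\alpha)}\leq C\|\psi_n\|_{B(y,\alpha/2)}$ for all $y\in\La_n$ outside a set of measure $1/n$. For large $n$, each $y\in\La_{n-1}$ is within $\alpha/10$ of such a point, and so $\|\psi_n\|_{B(y,0.9\alpha)}\leq C\|\psi_n\|_{B(y,0.6\alpha)}$. Thus $h_n(y)=\log\|\psi_n\|_{B(y,0.6\alpha)}$ satisfies
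\[
|h_n(y)-h_n(y')|\leq C(1+|y-y'|)\qquad(y,y'\in\La_{n-1}).
\]

Normalize $h_n(0)=0$. A subsequence of $\psi_n$ converges locally uniformly to a solution $\psi\neq0$ of $\Delta\psi=\kappa^2\psi$ on $\R^d$, whose function $h$ obeys the same bound. We have $F_\xi(\psi)=0$ for all sparse $\xi$ with at most three points. Otherwise the inequality of the lemma would hold on a fixed neighborhood of some $\xi$ for large $n$.

Let $y_\veps$ maximize $h(y)-\veps|y|^2$. Then $\theta_\veps=2\veps y_\veps$ stays bounded as $\veps\to0$, and $h(y_\veps+x)-h(y_\veps)\leq\theta_\veps\cdot x+\veps|x|^2$. A subsequence of $e^{-h(y_\veps)}\psi(y_\veps+\cdot)$ converges to a nonzero solution bounded by $Ce^{\theta\cdot x}$, on which all these $F_\xi$ still vanish. This contradicts Lemma \ref{liou}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{detect}]
We shield the cell from its surroundings by marked cubes. Take $M'$ and $\delta$ from Lemma \ref{free}. For a large integer $t$, let $Q$ be the centered cube tiled by $(2t+1)^d$ translates of $K$. Let $O_1$ consist of the configurations for which the outermost layer of translates is marked and the rest of $Q$ is empty. Let $\Gamma$ be the second layer.

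Take $\xi$ from Lemma \ref{free}, and assume that $\La$ is gapped for $\eta\cup\xi$. By \eqref{spread}, with $\rho$ twice the side of $K$,
\[
H_{\eta\cup\xi,\La}-E\geq\tfrac12(H_{\eta\cup\xi,\La}-E_0)\geq c1_\Gamma.
\]
So $G=(H_{\eta\cup\xi,\La}-E)^{-1}$ satisfies $\|1_\Gamma G1_\Gamma\|\leq C$, uniformly in $t$ and $L_0$.

Put $\sigma=V_\xi\psi$ and $v=(H_\xi-E)^{-1}\sigma$. Let $\vartheta$ be a cutoff which passes from $1$ to $0$ inside $\Gamma$, and put $w=[\Delta,\vartheta]v$. Then $w$ is supported in $\Gamma$, $\|w\|\leq Ce^{-ct}\|\sigma\|$, and $G\sigma=\vartheta v+Gw$. Hence
\[
|\ip\sigma{G\sigma}-\ip\sigma v|=|\ip{\vartheta v}w+\ip w{Gw}|\leq Ce^{-ct}\ip\psi{|V_\xi|\psi}.
\]
Fix $t$ so that $Ce^{-ct}\leq\delta/2$. Then the left side of \eqref{det} is at least $\frac\delta2\ip\psi{|V_\xi|\psi}$, which proves \eqref{det} for large $L_0$.
\end{proof}

\end{document}
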